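\documentclass[10pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Calm}{\mathrm{Calm}}
\newcommand{\Cross}{\mathrm{Cross}}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\Init}{\mathrm{Init}}

\title{The multiplicity of asymptotic directions in the hyperbolic Directed Spanning Forest}
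\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Directed Spanning Forest built on a Poisson point process of intensity $\lambda$ in the hyperbolic space $\mathbb{H}^{d+1}$ is a tree, and every boundary point other than its target is the asymptotic direction of a bi-infinite branch. Flammant, who proved these facts, conjectured that the largest number $K(d,\lambda)$ of branches with a common direction is $d+1$. We prove this conjecture for $d=1$ and disprove it for every $d\ge2$. We show that $d+1\le K(d,\lambda)<\infty$ and that, as $\lambda\to\infty$, $K(2,\lambda)\sim\sqrt{(2/3)\ln\lambda}$, while $K(d,\lambda)$ has exact order $\lambda^{(d-2)/(4d+4)}$ for $d\ge3$. We also extend the exponential tail bound on coalescing heights from $d=1$ to all dimensions. The proofs rest on a renewal decomposition of the paths which is uniform at high intensity.
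\end{abstract}

\section{Introduction}

In many geometric random trees, a deterministic direction is reached by exactly one infinite branch, while some random directions are reached by several \cite{HN}. It is natural to ask how many branches can share a direction. In the plane the expected answer is two. This was proved by Coupier \cite{C} for exponential last passage percolation, and by Coupier, Flammant and Tran \cite{CFT} for the hyperbolic Radial Spanning Tree. Much less is known in higher dimension. For first passage percolation on a hyperbolic group with boundary of topological dimension $d$, Basu and Mj \cite{BM} showed that the largest multiplicity is finite and at least $d+1$, and they ask whether it can exceed $d+1$ \cite[Question 6.5]{BM2}.

We study this problem for the Directed Spanning Forest (DSF). Its Euclidean version is due to Baccelli and Bordenave \cite{BB}. It is a tree in dimensions $2$ and $3$ and has infinitely many components in higher dimensions \cite{CT,GS}. The hyperbolic version was introduced by Flammant \cite{F}. Let $H=\R^d\times(0,\infty)$ be endowed with the metric $(|dx|^2+dy^2)/y^2$, and let $N$ be a homogeneous Poisson point process of intensity $\lambda>0$ in $H$. Each $z\in N$ is joined, by a Euclidean segment, to its \emph{parent} $A(z)$: among the points of $N$ with a larger ordinate, this is the nearest to $z$ for the hyperbolic distance.

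The first main theorem of \cite{F} says that this graph is almost surely a tree. For a bounded set $U\subset\R^d$, the \emph{coalescing height} $\tau_U$ is the infimum of the $t\ge0$ such that all the trajectories through $U\times\{1\}$ cross the ordinate $e^t$ at the same point. An exponential tail bound for $\tau_U$ is obtained in \cite{F} when $d=1$, using planarity. We remove this restriction.

\begin{theorem}\label{Thm:tail}
For all $d\ge1$ and $\lambda>0$ there is $c>0$ such that, for every bounded measurable $U\subset\R^d$ and some $C=C(d,\lambda,U)$,
\[
\P[\tau_U>t]\le Ce^{-ct},\qquad t\ge0.
\]
\end{theorem}

A \emph{bi-infinite branch} is a sequence $(z_n)_{n\in\Z}$ in $N$, considered up to a shift of indices, such that $z_{n+1}=A(z_n)$. It has \emph{direction} $x\in\R^d$ if $z_n\to(x,0)$ as $n\to-\infty$. Let $m(x)$ be the number of bi-infinite branches with direction $x$. By the second main theorem of \cite{F}, almost surely every such branch has a direction, $m\ge1$ everywhere, and $\{m\ge2\}$ is a dense set of Lebesgue measure zero. Flammant conjectured \cite[end of Section 6]{F} that
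\begin{equation}\label{E:conj}
K(d,\lambda):=\sup_{x\in\R^d}m(x)\quad\text{is almost surely equal to }d+1.
\end{equation}
Our next result confirms one inequality in \eqref{E:conj}, and the whole conjecture in the plane.

\begin{theorem}\label{Thm:fixed}
For all $d\ge1$ and $\lambda>0$, the following assertions hold almost surely.\\
(i) The number $K(d,\lambda)$ is deterministic, and $d+1\le K(d,\lambda)<\infty$.\\
(ii) The set $\{m\ge2\}$ has Hausdorff dimension strictly less than $d$.\\
(iii) $K(1,\lambda)=2$.
\end{theorem}

Our main result shows that the conjecture fails in every other dimension, and by how much.

\begin{theorem}\label{Thm:main}
(i) For $d=2$,
\[
K(2,\lambda)\sim\sqrt{\tfrac23\ln\lambda}\qquad\text{as }\lambda\to\infty.
\]
(ii) For $d\ge3$ there are $c_d,C_d>0$ such that, for all large $\lambda$,
\[
c_d\,\lambda^{\frac{d-2}{4(d+1)}}\le K(d,\lambda)\le C_d\,\lambda^{\frac{d-2}{4(d+1)}}.
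\]
\end{theorem}

Thus \eqref{E:conj} holds for all intensities if and only if $d=1$. We do not determine $K(d,\lambda)$ for a given $\lambda$ when $d\ge2$.

These orders of growth have the following heuristic explanation. Edges have length of order $\eps=\lambda^{-1/(d+1)}$. Along a path, $x/y$ behaves, as a function of $\ln y$, like an Ornstein--Uhlenbeck process of width $\sqrt\eps$. Two such processes come within distance $\eps$ at a rate of order
\begin{equation}\label{E:delta}
\delta:=\frac{2}{\ln(1/\eps)}\quad(d=2),\qquad\qquad\delta:=\eps^{(d-2)/2}\quad(d\ge3).
\end{equation}
So $k$ paths should avoid each other over a height $n$ with probability about $\exp(-\binom k2\delta n)$. At depth $n$ there are $e^{dn}$ places from which to try, which suggests the threshold $\binom k2\delta\approx d$.

To make this rigorous, we cut the paths at renewal times. The renewal event is adapted from the Euclidean one of Coupier, Saha, Sarkar and Tran \cite{CSST}. Garcia-Sanchez \cite{GS} extended their decomposition to higher dimensions and combined it with Lyapunov functions, as we do for pairs of paths. We obtain the frequency of renewals differently, by revealing $N$ one horizontal slab at a time. The local modification that forces two paths to merge comes from \cite{F}. Assertions (i) and (ii) of Theorem \ref{Thm:fixed} are the analogues of results of \cite{BM}, where the lower bound also comes from dimension theory. Our proof of (iii) follows the strategy of \cite{CFT}.

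\bigbreak

Section \ref{S:settings} introduces the exploration of paths and recalls some tools. Section \ref{S:control} contains the estimates on a single path. Theorems \ref{Thm:tail} and \ref{Thm:fixed} are proved in Section \ref{S:fixed}. The renewal structure is built in Section \ref{S:renewal}, and the two bounds of Theorem \ref{Thm:main} are proved in Sections \ref{S:lower} and \ref{S:upper}.

\section{Exploration of the DSF and general settings}\label{S:settings}

\subsection{Notations}

For $z=(x,y)\in H$ we write $x(z)=x$ and $h(z)=\ln y$. The height $h$ serves as time, and $\F_t$ is the $\sigma$-algebra generated by $N\cap\{h\le t\}$. We set $o=(0,1)$. Euclidean norms are denoted by $|\cdot|$, the hyperbolic volume by $\mu$, and the hyperbolic distance by $\dist$. Thus $d\mu=y^{-d-1}dx\,dy$ and
\begin{equation}\label{E:dist}
2\sinh\big(\dist(z,z')/2\big)=|z-z'|/\sqrt{yy'}.
\end{equation}
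The closed hyperbolic ball $B(z,\ell)$ is the Euclidean ball of radius $y\sinh\ell$ whose highest point is $(x,ye^\ell)$. Its volume is proportional to $\int_0^\ell\sinh^d$. The semi-ball $B_+(z,\ell)=B(z,\ell)\cap\{h>h(z)\}$ contains an open ball of radius $\ell/2$. The model is invariant under horizontal isometries and under dilations.

Throughout, $\eps=\lambda^{-1/(d+1)}$, and the elements of $\eps\Z$ are called \emph{grid times}. Positive constants $c,C$ may change from line to line. Unless otherwise stated, they are uniform in $\lambda\ge1$.

The parent $A(z)$ makes sense for every $z\in H$, and we put $\ell(z)=\dist(z,A(z))$. For an arbitrary locally finite configuration, ties are broken lexicographically, and $\ell(z)=\infty$ if there is no point above $z$. The \emph{path from $z$} has vertices $z,A(z),A^2(z),\dots$ It depends only on the points above $z$.

Besides the two theorems quoted in the introduction, we use two almost sure facts from \cite[Sections 2 and 6]{F}. Edges do not cross. For every $v\in N$, the set $\Psi(v)$ of directions of the bi-infinite branches through $v$ is closed.

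\subsection{Tips and good times}

\begin{definition}
For $t\ge h(z)$, the \emph{tip} $Z_t$ of the path from $z$ is its first vertex $v$ such that $h(v)+\ell(v)>t$. We set
\[
X_t=x(Z_t),\qquad W_t=(X_t,e^t),\qquad \alpha_t=t-h(Z_t)\ge0.
\]
Two paths are \emph{merged} at time $t$ if they have the same tip. Given an integer $L\ge1$ and $\theta\in(0,1)$, the time $t$ is \emph{good} for the path if $\alpha_t\le L\eps$ and $N$ has no point in
\[
G_t:=B_+(Z_t,\alpha_t+\theta\eps)\cap\{h\le t\}.
\]
\end{definition}

One may picture a semi-ball growing around the current vertex until it finds the parent; the search is paused when the semi-ball reaches height $t$, at the point $W_t$. All these notions are $\F_t$-measurable. After time $t$, the tips are those of the path from $Z_t$. In particular, merged paths stay merged.

\begin{lemma}\label{Lem:merge}
Suppose that $t$ is good for two paths and that $\dist(W^1_t,W^2_t)\le D\eps$. Let $D'=2L+2D+10$. Given $\F_t$, the paths are merged at time $t+D'\eps$ with probability at least $c(L,\theta,D)>0$.
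\end{lemma}

\begin{proof}
Let $w=(X^1_t,e^{t+3\eps})$. With conditional probability at least $c(L,\theta,D)$,
\begin{equation}\label{E:merge}
N\cap B_+(W^1_t,D'\eps)=\{p_1,p_2,p\},\qquad p_i\in B_+(W^i_t,\theta\eps),\quad p\in B(w,\eps).
\end{equation}
The semi-ball $B_+(Z^i_t,\alpha^i_t+\theta\eps)$ then contains $p_i$. It has no point of $N$ below height $t$, and its remaining part lies in $B_+(W^1_t,D'\eps)\cap\{h\le t+\theta\eps\}$. So $A(Z^i_t)\in\{p_1,p_2\}$. Moreover $B_+(p_i,\dist(p_i,p))\subset B_+(W^1_t,D'\eps)$, so $A(p_i)\in\{p_1,p_2,p\}$. Both paths reach $p$, using only semi-balls below height $t+D'\eps$.
\end{proof}

We often argue by \emph{repeated trials}. Suppose that, at each time $t$ of an adapted set of grid times, some event of $\F_{t+j\eps}$ has probability at least $c$ given $\F_t$. The probability that the set has at least $n$ elements and that none of these events occurs is then at most $(1-c)^{n/j}$. To see this, select times greedily at spacing at least $j\eps$.

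\subsection{Classical tools}

We use the Mecke formula \cite{LP}, the moment inequalities of Rosenthal and Burkholder, and the following results.
\begin{itemize}
\item \emph{Lebesgue's covering theorem} \cite{HW}. If finitely many closed sets cover $[0,1]^d$ and none meets two opposite faces, then $d+1$ of them have a common point.
\item \emph{Esseen's inequality} \cite[Section 7.3]{TV}. If a random vector $Y\in\R^d$ has characteristic function $\varphi$, then $\sup_x\P[|Y-x|\le v]\le Cv^d\int_{|u|\le1/v}|\varphi(u)|\,du$.
\item \emph{The Lov\'asz Local Lemma} \cite[Chapter 5]{AS}. Consider $n$ events with a dependency graph of degree at most $D$. If each has probability at most $x(1-x)^D$, with $0<x<1$, then none occurs with probability at least $(1-x)^n$.
\item \emph{The Chen--Stein bound} \cite{AGG}. For finitely many events $O_e$ with a dependency graph $\sim$, the probability that none occurs differs from $\exp(-\sum_e\P[O_e])$ by at most $\sum_e\P[O_e]^2+\sum_e\sum_{f\sim e}(\P[O_e]\P[O_f]+\P[O_e\cap O_f])$.
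\end{itemize}

\begin{lemma}\label{Lem:cover}
Let $(H_I)$ be events indexed by intervals $I$ in a set of $n$ consecutive integers. Assume that $\P[\bigcap_jH_{I_j}]\le\exp(-M\sum_j\#I_j)$ whenever the $I_j$ are disjoint. Then the intervals $I$ for which $H_I$ occurs cover at least $l$ integers with probability at most $3^ne^{-Ml/2}$.
\end{lemma}

\begin{proof}
Order a minimal subcover from left to right. Its odd members are disjoint, and so are its even members. One of these two families covers at least $l/2$ integers. There are at most $3^n$ families of disjoint intervals.
\end{proof}

\section{Controlling a single path}\label{S:control}

\subsection{Crossing one slab}

Let $\Sigma_j=\{j\eps\le h<(j+1)\eps\}$ and $u_j=\eps e^{j\eps}$. For $b\in\Z^d$, the \emph{box} $(j,b)$ consists of the points of $\Sigma_j$ with abscissa in $u_j(b+[0,1)^d)$.

\begin{lemma}\label{Lem:slab}
There are random variables $V_{j,b}\ge1$, depending only on $N\cap(\Sigma_j\cup\Sigma_{j+1})$, such that $\P[V_{j,b}>v]\le C\exp(-v^c)$ and the following holds. Every path started in the box $(j,b)$ has finitely many vertices in $\Sigma_j$, and each such vertex $z$ satisfies
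\[
B(z,\ell(z))\subset\{|x-u_jb|\le V_{j,b}u_j\}.
\]
In particular $\sinh\ell(z)\le V_{j,b}\eps$.
\end{lemma}

\begin{proof}
We may take $(j,b)=(0,0)$. Let $w$ be a large integer and $n=w^{2d+1}$. If $z\in\Sigma_0$ is within horizontal distance $w\eps$ of $N\cap\Sigma_1$, then by \eqref{E:dist} the Euclidean radius of $B(z,\ell(z))$ is at most $C_1w^2\eps$. Consider the two conditions:
\begin{itemize}
\item[(a)] every $x$ with $|x|\le w^{2d+4}\eps$ is within $w\eps$ of the abscissa of a point of $N\cap\Sigma_1$;
\item[(b)] there are no $z_1,\dots,z_n\in N\cap\Sigma_0$ with increasing heights such that $|x(z_1)|$ and all the $|x(z_{i+1})-x(z_i)|$ are at most $2C_1w^2\eps$.
\end{itemize}
Condition (a) fails with probability at most $w^Ce^{-cw^d}$. Since the heights are ordered, the Mecke formula shows that (b) fails with probability at most $(Cw^{2d})^n/n!\le e^{-w}$. Under both conditions, an induction along the path shows that it has at most $n$ vertices in $\Sigma_0$, and that their balls lie in $\{|x|\le w^{2d+4}\eps\}$. Take $V_{0,0}=w^{2d+4}$ for the first large $w$ satisfying (a) and (b).
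\end{proof}

By the Borel--Cantelli lemma, for each $j$ we have $V_{j,b}\le|b|/2$ for all but finitely many $b$. Going down one slab at a time, we see that every vertex has finitely many descendants above any given height.

\subsection{Most times are good}

\begin{proposition}\label{Prop:good}
Let $\Gamma,\eta>0$. There are $L,\theta,C$, uniform in $\lambda\ge1$, and $R$, depending on $\lambda$, with the following property. Let $0\le h(z)<\eps$ and $n\ge1$. With probability at least $1-Ce^{-\Gamma n}$, all but at most $\eta n$ of the times $t=\eps,\dots,n\eps$ are good for the path from $z$ and satisfy $|X_t-x(z)|\le Re^t$.
\end{proposition}

\begin{proof}
Take $x(z)=0$.

\emph{Step 1: reduction to a deterministic sequence of boxes.} Let $x_j$ be the abscissa of the first vertex of height at least $j\eps$, let $b_j=\lfloor x_j/u_j\rfloor$ coordinatewise, and let $V_j=V_{j,b_j}$. Lemma \ref{Lem:slab} gives
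\begin{equation}\label{E:steps}
|x_{j+1}-x_j|\le CV_ju_j,\qquad |b_{j+1}-e^{-\eps}b_j|\le CV_j,\qquad |X_{j\eps}|\le C\sum_{i\le j}V_iu_i.
\end{equation}
Fix $\beta=(\beta_0,\dots,\beta_n)$ with $\beta_0=0$. The $V_{j,\beta_j}$ with $j$ of a given parity are independent. So
\[
\P[b=\beta]\le\prod_{j<n}\P\big[CV_{0,0}\ge|\beta_{j+1}-e^{-\eps}\beta_j|\big]^{1/2},
\]
and hence $\sum_\beta\P[b=\beta]^{1/2}\le C^n$. By Cauchy--Schwarz, any family of events $F(\beta)$ satisfies
\begin{equation}\label{E:peierls}
\P[F(b)]\le C^n\sup_\beta\P[F(\beta)]^{1/2}.
\end{equation}

\emph{Step 2: local obstructions.} Fix $\beta$ and a large $M$. Let $U_i$ be the set of points of $\Sigma_i$ with $|x-u_i\beta_i|\le V_{i,\beta_i}u_i$. For $0\le i\le j\le n$ and $l=j-i$, let $H_{[i,j+1]}$ be the event that one of the following holds:
\begin{itemize}
\item[(a)] $l>L$, and $N\cap B_+(v,(l-1)\eps)=\emptyset$ for some $v\in U_i$;
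\item[(b)] $l\le L$, and some $v\in N\cap U_i$ and $v'\in N$ satisfy $h(v)<h(v')\le j\eps$ and $0\le h(v)+\dist(v,v')-j\eps\le\theta\eps$;
\item[(c)] $V_{i,\beta_i}>R'e^{l\eps/2}$.
\end{itemize}
This event depends only on the slabs $i,\dots,j+1$. Boxes have hyperbolic diameter at most $C\eps$, so a union bound over boxes gives
\[
\P[\text{(a)}]\le\P[V_{0,0}>e^l]+Ce^{dl}\exp(-cl^{d+1}).
\]
The Mecke formula gives $\P[\text{(b)}]\le\P[V_{0,0}>w]+C_Lw^d\theta$ for all $w\ge1$. We choose $L$ large, then $\theta$ small, then $R'=R'(\lambda)$ large, so that $\P[H_I]\le e^{-M\#I}$ for all $I$.

Now take $\beta=b$ and $j>L$. If $\alpha_{j\eps}>L\eps$, then (a) holds, with $\Sigma_i$ the slab of the tip. If $j\eps$ fails to be good for the other reason, then (b) holds. If $|X_{j\eps}|>CR'e^{j\eps}$, then (c) holds for some $i$ by \eqref{E:steps}. By Lemma \ref{Lem:cover} and \eqref{E:peierls}, for $n\ge2L/\eta$ the probability of more than $\eta n$ exceptions is at most $C^ne^{-M\eta n/8}$. Here $C$ does not depend on $M$, which we take large.
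\end{proof}

\subsection{From directions to paths that do not merge}

In this subsection and in Section \ref{S:fixed}, constants may depend on $\lambda$.

\begin{lemma}\label{Lem:straight}
Almost surely, the following holds for all large real $n$. On every bi-infinite branch with direction $x\in[0,1]^d$, the last vertex $v$ with $h(v)\le-n$ satisfies $\ell(v)+\dist(v,(x,e^{-n}))\le C\ln n$.
\end{lemma}

\begin{proof}
By Borel--Cantelli, there is a random $j_0$ such that $V_{j,b}\le|j|^C$ for all $j\le-j_0$ and all boxes whose projection meets $[-1,2]^d$. Define $x_j$ along the branch as above. Then $x_j\to x$ as $j\to-\infty$, and $|x_{j+1}-x_j|\le C|j|^Cu_j$ as long as $x_j\in[-1,2]^d$ and $j\le-j_0$. Increase $j_0$ so that these bounds sum to less than $1$. By induction, $|x_j-x|\le C|j|^Cu_j$ for all $j\le-j_0$. A vertex $v\in\Sigma_j$ of the branch therefore has $|x(v)-x|\le C|j|^Cu_j$ and $\sinh\ell(v)\le|j|^C\eps$. It remains to note that $-n-\ell(v)\le h(v)\le-n$ for the vertex in the statement.
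\end{proof}

Let $\mathcal P_n=N\cap B(o,\sqrt n)\cap\{h\le0\}$. This set is $\F_0$-measurable, and $\E[(\#\mathcal P_n)^k]=e^{o(n)}$ for fixed $k$. Define
\[
q_k(n)=\P[\text{the paths from }\mathcal P_n\text{ have at least }k\text{ distinct tips at time }n].
\]

\begin{corollary}\label{Cor:criterion}
If $\liminf_ne^{dn}q_k(n)=0$, then almost surely $m<k$ everywhere. If $q_k(n)\le Ce^{-\gamma n}$ with $\gamma\le d$, then $\{m\ge k\}$ has Hausdorff dimension at most $d-\gamma$.
\end{corollary}

\begin{proof}
Distinct branches are disjoint below some height. By invariance and a countable union, it suffices to consider the set of $x\in[0,1]^d$ that are the direction of $k$ branches which are disjoint in $\{h\le0\}$. Cover $[0,1]^d$ by $O(e^{dn})$ cubes of side $e^{-n}$. For large $n$, if the cube with corner $x'$ meets this set, then by Lemma \ref{Lem:straight} the image of the event defining $q_k(n)$ under $z\mapsto e^{-n}z+(x',0)$ occurs. The expected number of cubes for which that image occurs is $O(e^{dn}q_k(n))$. Both claims follow from Fatou's lemma.
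\end{proof}

\section{Proofs at fixed intensity}\label{S:fixed}

Apply Proposition \ref{Prop:good} with $\eta=1/10$ and $\Gamma=(d+2)\eps$. Call a grid time $t\in[\sqrt n,n]$ \emph{central} for a path if it is good and $|X_t|\le(R+1)e^t$. By invariance and the Mecke formula, outside an event of probability $O(e^{-(d+1)n})$,
\begin{equation}\label{E:central}
\text{each path from $\mathcal P_n$ has at most $n/(5\eps)$ non-central grid times in $[\sqrt n,n]$.}
\end{equation}

\subsection{Proof of Theorem \ref{Thm:tail} and of (ii) in Theorem \ref{Thm:fixed}}

Under \eqref{E:central} and for large $n$, any two paths from $\mathcal P_n$ have at least $n/(2\eps)$ common central times. Lemma \ref{Lem:merge} applies at each of them. Repeated trials and a union bound over pairs give $q_2(n)\le Ce^{-cn}$. With Corollary \ref{Cor:criterion}, this proves (ii) in Theorem \ref{Thm:fixed}.

If the edge from $z\in N$ meets $U\times\{1\}$, then $\ell(z)\ge\dist(z,o)-C_U$, because balls are Euclidean convex. By the Mecke formula, such a $z$ exists outside $\mathcal P_n$ with probability at most $C\int_{\sqrt n}^\infty e^{dl}\exp(-c_Ue^{dl/2})\,dl=O(e^{-n})$. Hence $\P[\tau_U>n]\le q_2(n)+O(e^{-n})$. \qed

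\subsection{Proof of (i) in Theorem \ref{Thm:fixed}}

The event $\{\sup m\ge k\}$ is a projection of a Borel set, so it is measurable for the completed $\sigma$-algebra. It is invariant under horizontal translations. By ergodicity, $K(d,\lambda)$ is deterministic.

Suppose that \eqref{E:central} holds and that $k$ paths from $\mathcal P_n$ have distinct tips at time $n$, hence at all earlier times. At a central time, the tip is a point of $N$ in
\[
\{0\le h\le n,\ |x|\le(R+1)e^{L\eps}y\},
\]
a region of volume $Cn$. A given point is the tip at no more than $L+1$ good grid times. The region thus contains at least $kn/(2\eps(L+1))$ points. For large $k$ this has probability $O(e^{-(d+1)n})$, and Corollary \ref{Cor:criterion} gives $K(d,\lambda)<k$.

For the lower bound, take $n$ large. Consider the finitely many $v\in N$ within distance $\sqrt n$ of $[0,1]^d\times\{e^{-n}\}$ such that $h(v)\le-n<h(A(v))$. By Lemma \ref{Lem:straight}, the closed sets $\Psi(v)\cap\{|x-x(v)|\le1/3\}$ cover $[0,1]^d$. By Lebesgue's theorem, some $x$ lies in $d+1$ of them. A branch contains at most one such $v$, so $m(x)\ge d+1$. \qed

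\subsection{Proof of (iii) in Theorem \ref{Thm:fixed}}

Fix $\theta_0>0$ with $\lambda\mu(B(o,\theta_0))<1$. The expected number of self-avoiding chains of $n$ points of $N$, with steps at most $\theta_0$ and starting in a given compact set, tends to $0$. So every bi-infinite branch contains arbitrarily low vertices $u$ with $\ell(u)>\theta_0$.

Call $u\in H$ \emph{fertile} if the following holds in the DSF of $(N\cap\{h<h(u)\})\cup\{u\}$. Two backward infinite paths with different directions end at $u$, and each of their vertices $v\ne u$ satisfies
\[
B_+(v,\ell(v))\subset\{h<h(u)\}\cup B(u,\theta_0).
\]
By invariance, the probability $\pi$ of this event does not depend on $u$. If $u\in N$ is fertile and $\ell(u)>\theta_0$, then the two paths also belong to the DSF of $N$.

\paragraph{Step 1:} $\pi>0$. Take two branches with different directions. They coalesce, and along each of them $h(v)+\ell(v)\to-\infty$ in the past, by Lemma \ref{Lem:straight}. So their tips are well defined and coincide for large $t$. Choose such a $t$ which is not of the form $h(v)+\ell(v)$, and let $u$ be close to $W_t$. The balls of all vertices preceding $Z_t$ lie strictly below $u$, so these vertices keep their parents. The parent of $Z_t$ becomes $u$, since $\dist(Z_t,u)<\ell(Z_t)$. The part of its new ball in $\{h\ge h(u)\}$ shrinks to $W_t$ as $u\to W_t$. Hence the set of fertile points almost surely has nonempty interior, and $\pi>0$ by Fubini's theorem.

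\paragraph{Step 2:} no $\Psi(v)$ is a single point. By the Mecke formula, we may take for $v$ a deterministic point added to $N$. Reveal $N$ downward. Let $t_n$ be the height of the highest descendant $u$ of $v$ with $h(u)\le-n$ and $\ell(u)>\theta_0$, or $-\infty$ if there is none. This is a stopping time for the downward filtration. Given the configuration in $\{h\ge t_n\}$, on $\{t_n>-\infty\}$, the point $u$ is fertile with probability $\pi$. The conditional probability that $\#\Psi(v)\ge2$ is then at least $\pi$. If $\Psi(v)\neq\emptyset$, all the $t_n$ are finite, and L\'evy's $0$--$1$ law gives $\#\Psi(v)\ge2$.

\paragraph{Step 3:} conclusion. Let $d=1$, and suppose that three branches have direction $x$. They are disjoint below some height. Take a vertex $v$ of the middle one below that height. Since edges do not cross, every branch through $v$ stays between the other two below $v$. So $\Psi(v)=\{x\}$, which contradicts Step 2. \qed

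\section{The renewal structure at high intensity}\label{S:renewal}

From now on $d\ge2$ and $\eps\to0$. We fix the $L,\theta$ given by Proposition \ref{Prop:good} for $\Gamma=1$ and $\eta=1/10$. For a constant $0<a<1/(100d^2)$ to be chosen later, set
\[
r=\eps^{-a},\qquad\rho=\eps^{-a/3}.
\]
An event is \emph{negligible} if its probability is $O(\eps^p)$ for every $p$.

\subsection{Renewal times and blocks}

For $w\in H$, let $Q(w)=B_+(w,(2L+1)\eps)\cap\{h\le h(w)+\eps\}$. Let $E(w)$ be the event that $N\cap Q(w)$ is a single point and that this point lies in $B_+(w,\theta\eps)$. We have $\P[E(w)]\ge c$.

A grid time $t>h(z)$ is a \emph{renewal} of the path from $z$ if it is good and $E(W_t)$ occurs. This is decided by $\F_{t+\eps}$. The part of $B_+(Z_t,\alpha_t+\theta\eps)$ above height $t$ then lies in $Q(W_t)$, so that
\begin{equation}\label{E:restart}
A(Z_t)=A(W_t)=\text{the point of }N\cap Q(W_t).
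\end{equation}
Given $\F_t$ and that $t$ is a renewal, the path thus continues as the path from $W_t$ in a new Poisson process conditioned on $E(W_t)$.

For a grid time $t$, the \emph{examined set} $T_t$ is the union of the semi-balls $B_+(v,\ell(v))$ over the vertices $v$ preceding $Z_t$, and of the sets $G_u\cup Q(W_u)$ over the grid times $u\in[h(z),t]$. Changing the configuration outside $T_t$ changes neither $T_t$ nor the tips and renewals up to time $t$.

\begin{lemma}\label{Lem:indep}
Let $T^1,\dots,T^k$ be relatively compact sets depending measurably on the configuration, each unchanged when the configuration is changed outside it. Restricted to the event that the $T^i$ are disjoint, the law of $(T^i,N\cap T^i)_{i\le k}$ is the same as when each index uses its own independent copy of $N$.
\end{lemma}

\begin{proof}
For a finite configuration $\omega$, we have $N\cap T^i(N)=\omega$ if and only if $N\cap T^i(\omega)=\omega$. By the multivariate Mecke formula, both restricted laws have density
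\[
\mathbf 1_{\{T^i(\omega_i)\text{ disjoint}\}}\prod_i\mathbf 1_{\{\omega_i\subset T^i(\omega_i)\}}e^{-\lambda\mu(T^i(\omega_i))}
\]
with respect to the $k$-th power of the measure $\sum_n(\lambda\mu)^{\otimes n}/n!$.
\end{proof}

The same proof applies conditionally on $\F_t$, to the parts of the sets above height $t$.

Let $t_0=h(z)$, let $t_1<t_2<\cdots$ be the renewals, and write $W_{t_n}=(x_n,e^{t_n})$. The $n$-th \emph{block} is the part of $\bigcup_tT_t$ with heights in $(t_n,t_{n+1}]$. Its \emph{size} $S_n$ is the least number such that the Euclidean ball of center $W_{t_n}$ and radius $S_n\eps e^{t_n}$ contains the block, the set $Q(W_{t_{n+1}})$, and the tips $Z_t$ for $t_n\le t\le t_{n+1}$, subject to $S_n\ge L$. The constraint $S_n\ge L$ takes care of $Z_{t_n}$, so $S_n$ is a function of the restarted path. Put
\[
t_{n+1}=t_n+\eps\tau_n,\qquad x_{n+1}=x_n+\eps e^{t_n}\xi_n.
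\]
Then $\tau_n,|\xi_n|\le S_n$. By \eqref{E:restart} and invariance, the triples $(\tau_n,\xi_n,S_n)_{n\ge1}$ are i.i.d.\ and independent of the triple with $n=0$. Their law is invariant under rotations of $\xi_n$. If $h(z)$ is a grid time and we condition on $E(z)$, then the triple with $n=0$ has the same law too. We then speak of the \emph{walk} started at $z$.

On $E(o)$, the time $\eps$ is good for the path from $o$, and its tip is the point of $Q(o)$. Consequently,
\begin{equation}\label{E:unit}
\P[\tau_1=1,\ |\xi_1|\ge c]\ge c,\qquad\text{and}\quad S_1\le C\text{ when }\tau_1=1.
\end{equation}

For two paths, a \emph{joint renewal} is a renewal $t$ of both such that $Q(W^1_t)\cap Q(W^2_t)=\emptyset$. A \emph{joint stop} is a grid time which is a joint renewal or at which the paths are merged. At a time which is good for both paths, a joint stop follows within time $C\eps$ with conditional probability at least $c$. This is clear if the two sets $Q$ are disjoint, and follows from Lemma \ref{Lem:merge} otherwise.

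\begin{lemma}\label{Lem:moments}
For each $p$ and all small $\eps$, we have $\E[S_n^p]\le C_p$ for all $n\ge0$. The same bound holds for the sizes, defined likewise, of the portions of two paths from a joint renewal to the next joint stop. It also holds for two independent walks started at the same height, up to their first common renewal.
\end{lemma}

\begin{proof}
We may start in $\Sigma_0$. Conditioning on the initial events $E(\cdot)$ multiplies probabilities by at most $C$. By Proposition \ref{Prop:good}, outside an event of probability $Ce^{-n}$, at least $4n/5$ of the first $n$ grid times are good for the one or two paths considered. By repeated trials, the portion lasts more than $n\eps$ with probability at most $Ce^{-cn}$. By \eqref{E:peierls}, $\P[\max_{j\le n}V_j>n^C]\le Ce^{-n}$ if $C$ is large. Lemma \ref{Lem:slab} and \eqref{E:steps} now show that the size exceeds $Cn^Ce^{n\eps}$ with probability at most $Ce^{-cn}$. This gives the result when $p\eps\le c/2$.
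\end{proof}

\subsection{Independent walks}

For a walk, set $\bar X_t=x_n$ and $\bar S_t=S_n$ when $t_n\le t<t_{n+1}$, and $\bar X_t=x_0$ when $t<t_0$. At most one block starts at each grid time. Burkholder's inequality thus gives, for fixed $p\geq 2$ and small $\eps$,
\begin{equation}\label{E:burk}
\E\Big[\max_{n:\,t_n\le t}|x_{n+1}-x_0|^p\Big]\le C_p(\sqrt\eps\,e^t)^p.
\end{equation}
Summing over the starting time of the current block also gives
\begin{equation}\label{E:bias}
\E[\bar S_t^d]\le\sum_{j\ge0}\E[S_1^d\mathbf 1_{\tau_1>j}]\le\E[S_1^{d+1}]\le C.
\end{equation}

Let $0\le\sigma\le1$ and $2\le s\le\eps^{-d}$. Consider at most $\eps^{-d}$ independent walks started at heights in $[\sigma,\sigma+\rho\eps]$. Let $\mathcal G$ be generated by all their variables $\tau_n,|\xi_n|,S_n$. Given $\mathcal G$, the processes $\bar X$ jump at deterministic times, and their jumps are independent and uniform on spheres.

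We call $\mathcal G$ \emph{typical} if each walk satisfies the following up to time $s$.
\begin{itemize}
\item All sizes are at most $\rho$.
\item The sum of the $|\xi_n|^2$ over any unit time interval is at most $C/\eps$.
\item Each subinterval of $[\sigma,s]$ of length $l\in[\sqrt\eps,1]$ contains at least $cl/\eps$ blocks with $\tau_n=1$ and $|\xi_n|\ge c$.
\end{itemize}
By Lemma \ref{Lem:moments}, \eqref{E:unit} and Rosenthal's inequality for sums over consecutive blocks, the atypical event is negligible. Write $\bar\P$ and $\bar\E$ for conditioning on a typical $\mathcal G$.

\begin{lemma}\label{Lem:walk}
(i) If $\sqrt\eps\le l\le1$, $\sigma+l\le t\le s$ and $v\ge1$, then
\[
\sup_x\bar\P\big[|\bar X_t-\bar X_{t-l}-x|\le v\eps e^t\big]\le C\big(v\sqrt{\eps/l}\big)^d.
\]
(ii) Let $\Delta=\bar X^1-\bar X^2$, $\Lambda=\sqrt\eps\,e^s$ and $4\rho\eps e^s\le b\le\Lambda/4$. Start at any time, and stop at time $s$ or when $|\Delta|\le b$. Then $\ln|\Delta|$ (if $d=2$) or $|\Delta|^{2-d}$ (if $d\ge3$) is a $\bar\P$-martingale. From $|\Delta|=v>b$, the probability of reaching $\{|\Delta|\le b\}$ by time $s$ is at most
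\[
\frac{\ln_+(\Lambda/v)+C}{\ln(\Lambda/b)}\quad(d=2),\qquad\qquad(b/v)^{d-2}\quad(d\ge3).
\]
\end{lemma}

\begin{proof}
In units of $\eps e^t$, the increment in (i) includes $cl/\eps$ independent spherical jumps with radii in $[c,C]$. Its characteristic function has modulus at most $\exp(-cl|u|^2/\eps)$ for $|u|\le1$. Esseen's inequality gives (i).

In (ii), the jumps at any one time have total length at most $b/2$. The martingale property is therefore the mean value property of harmonic functions, and optional stopping gives the bound for $d\ge3$. Let $d=2$ and $v\le\Lambda$. The stopped value $\Delta'$ satisfies $\bar\E|\Delta'|\le C\Lambda$. If $\pi$ is the hitting probability, then
\[
\ln(\Lambda/v)=\bar\E\ln(\Lambda/|\Delta'|)\ge\pi\ln(\Lambda/b)-C.
\]
For $v>\Lambda$, apply this at the first entrance into the ball of radius $\Lambda$.
\end{proof}

\subsection{Two close paths}

\begin{proposition}\label{Prop:pair}
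Suppose that two paths have a joint renewal at time $0$, with $|X^1_0-X^2_0|\le3r\eps$. For small $\eps$, they are merged at time $\sqrt\eps$ with conditional probability at least
\[
p_0:=1-6a\quad(d=2),\qquad\qquad p_0:=c\,r^{2-d}\quad(d\ge3).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a killed chain.} Let $0=\sigma_0<\sigma_1<\cdots$ be the joint stops. Set $\Delta_n=\dagger$ if the paths are merged at time $\sigma_n$, and $\Delta_n=(X^1_{\sigma_n}-X^2_{\sigma_n})/\eps$ otherwise. In the latter case $|\Delta_n|\ge1$. Given the past of the chain, with $\sigma_n\le\sqrt\eps$ and $\Delta_n=x\neq\dagger$, the following hold for any fixed $p$.
\begin{itemize}
\item[(a)] The variables $(\sigma_{n+1}-\sigma_n)/\eps$ and $|\Delta_{n+1}-x|\mathbf 1_{\Delta_{n+1}\ne\dagger}$ have bounded $p$-th moments.
\item[(b)] The probability that $\Delta_{n+1}=\dagger$ is bounded below for $x$ in any bounded set.
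\item[(c)] For large $|x|$, there is an event of probability $1-O(|x|^{-p})$ on which $\Delta_{n+1}=x+\xi$ with $|\xi|\le|x|/2$. Given this event, $\xi$ is rotation invariant and $\E|\xi|^2\ge c$.
\end{itemize}
Point (a) is Lemma \ref{Lem:moments}. For (b), use the event \eqref{E:merge}. On it the paths have the same vertices above height $\sigma_n+\eps$, so by \eqref{E:restart} there is no further joint renewal.

For (c), run two independent walks up to their first common renewal. Build a single configuration by using the process of each walk on its side of the bisecting vertical hyperplane. If both sizes are at most $|x|/10$, then each examined set stays on its side, and the two constructions agree. This event is invariant under rotating each walk about its own vertical axis. Lemma \ref{Lem:moments} bounds the probability of its complement, and \eqref{E:unit} gives the lower bound on $\E|\xi|^2$.

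\emph{Step 2: two Lyapunov functions.} Let $g(x)=|x|^2$, and let
\[
f(x)=-\ln|x|+|x|^{-1}\quad(d=2),\qquad f(x)=|x|^{2-d}+|x|^{1-d}\quad(d\ge3).
\]
Their Laplacians are $2d$ and $(d-1)|x|^{-d-1}$. Set $f(\dagger)=g(\dagger)=B\ge2$. Averaging over spheres in (c) gives drifts at least $c$ for $g$ and $c|x|^{-d-1}$ for $f$. By (a) and Cauchy--Schwarz, the complementary event lowers these drifts by at most $O(|x|^{-d-2})$ if $p$ is large, whatever the value of $B$. So outside a ball independent of $B$, the drift of $f$ is nonnegative and that of $g$ is at least $c$. By (a) and (b), the same holds inside this ball once $B$ is a large constant.

\emph{Step 3: optional stopping.} Let $b=\eps^{-1/5}$. Let $\nu$ be the first $n$ such that $\Delta_n=\dagger$, or $|\Delta_n|\ge b$, or $\sigma_n>\sqrt\eps$. This stopping time is bounded. Separating the jumps longer than $b$ and using (a), we get
\[
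c\,\E\nu\le\E g(\Delta_\nu)\le B+4b^2+o(1)\E\nu.
\]
Thus $\E\sigma_\nu\le C\eps b^2$ and $\P[\sigma_\nu>\sqrt\eps]\le C\eps^{1/10}$.

We also have $f(\Delta_0)\le\E f(\Delta_\nu)$. For $d=2$ this gives
\[
\P[\Delta_\nu\neq\dagger,\ |\Delta_\nu|\ge b]\le\frac{B+\ln(3r)}{\ln b}=5a+o(1).
\]
For $d\ge3$ it gives $(3r)^{2-d}\le B\,\P[\Delta_\nu=\dagger]+2b^{2-d}+C\eps^{1/10}$. Both error terms are $o(r^{2-d})$, and the result follows.
\end{proof}

\section{Proof of the lower bound in Theorem \ref{Thm:main}}\label{S:lower}

Recall $\delta$ from \eqref{E:delta}. Theorem \ref{Thm:main} says that $\delta K^2\to4$ if $d=2$, and that $\delta K^2$ stays between two positive constants if $d\ge3$. Let $k=\lfloor\sqrt{M/\delta}\rfloor$, where $M$ is any constant in $(0,4)$ if $d=2$, and a small constant if $d\ge3$. We show that $K\ge k$ for small $\eps$. We first keep $k$ walks apart for an arbitrarily long time, and then use them to build a branching process directed toward the boundary.

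\subsection{Keeping $k$ walks apart}

Two walks \emph{collide} at a grid time $t$ if $|\bar X^i_t-\bar X^j_t|\le(\bar S^i_t+\bar S^j_t)\eps e^t$. If they do not, their examined sets are disjoint at heights in $(t,t+\eps]$. Put $\chi=\delta^{1/(2d-2)}$, and note that $\chi\ge\eps^{1/4}$ and $\chi^d=o(\sqrt\delta)$.

\begin{lemma}\label{Lem:stage}
For a suitable $a$ there is $\gamma<d$ such that, for all small $\eps$, some grid time $s\ge3$ has the following property. Start $k$ independent walks at heights in $[0,\rho\eps]$, with abscissas of norm at most $4$ and at mutual distances at least $\chi\sqrt\eps/4$. Stop each at its first renewal in $[s,\infty)$. With probability at least $e^{-\gamma s}$:
\begin{itemize}
\item all sizes are at most $\rho$, and all renewal abscissas have norm at most $e^s/2$;
\item there is no collision before time $s$;
\item the final abscissas are at mutual distances at least $\chi\sqrt\eps\,e^s$.
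\end{itemize}
\end{lemma}

\begin{proof}
Take $s\sim\eta/\sqrt\delta$, for a small constant $\eta$. Let $B_{ij}$ be the event that one of the requirements fails for the walks $i$ and $j$. Failure of the first one is negligible by \eqref{E:burk}. By Lemma \ref{Lem:walk}(i), the third one fails with probability $O(\chi^d)=o(\delta s)$.

If $d=2$, apply Lemma \ref{Lem:walk}(ii) with $b=4\rho\eps e^s$. Then $\ln(\Lambda/b)\ge(1-a)/\delta$, so a collision has $\bar\P$-probability at most
\[
\frac{\delta\,(s+\ln(1/\chi)+C)}{1-a}=\frac{1+o(1)}{1-a}\,\delta s.
\]
If $d\ge3$, the same lemma with horizon $2$ bounds the probability of a collision before time $2$ by $C(\rho\sqrt\eps/\chi)^{d-2}=C\rho^{d-2}\chi^d=o(\delta s)$. By Lemma \ref{Lem:walk}(i) and \eqref{E:bias}, a collision at a given later grid time has probability at most $C\eps^{d/2}$. These terms sum to at most $C\delta s$.

So $\P[B_{ij}]\le\Gamma\delta s$, with $\Gamma=1+2a$ if $d=2$ and $\Gamma=C$ if $d\ge3$. Each $B_{ij}$ is independent of the family of events whose indices avoid $i$ and $j$. Apply the Local Lemma with $D=2k$ and $x=(1+a)\Gamma\delta s$. This is allowed for small $\eta$, since $kx\le C\eta$. As $x\to0$, no $B_{ij}$ occurs with probability at least
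\[
(1-x)^{k^2/2}\ge e^{-\gamma s},\qquad\gamma=(1+2a)\Gamma M/2.
\]
We have $\gamma<d$ if $a$ is small (for $d=2$) or if $M$ is small (for $d\ge3$).
\end{proof}

\subsection{Gates}

We now fix a small $\eps$. Until the end of this section, constants may depend on it. Let $\kappa=\theta\eps/(2\sqrt d)$. A \emph{type} is a tuple $\zeta\in(\kappa\Z^d)^k$ such that
\[
\zeta_1=0,\qquad|\zeta_i|\le3,\qquad|\zeta_i-\zeta_j|\ge\chi\sqrt\eps/2\quad(i\ne j).
\]
The set of types is finite and nonempty. Let $w_i=(\zeta_i,1)$ and $Q'_i=B_+(w_i,(2L+2)\eps)\cap\{h\le\eps\}$. The \emph{gate} $\zeta$ is \emph{open} if each $N\cap Q'_i$ is a single point $p_i$, lying in $B_+(w_i,\theta\eps/2)$. Gates at other places are defined by translation and dilation.

If the gate is open, then $E((x,1))$ holds for all $x\in\zeta_i+[0,\kappa)^d$. By \eqref{E:restart}, a path for which time $0$ is good and $X_0\in\zeta_i+[0,\kappa)^d$ then has $p_i$ as its first vertex above height $0$.

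For a grid time $T$, let $\Cross(\zeta)$ be the event that the gate $\zeta$ is open and that the paths from $w_1,\dots,w_k$ satisfy the following: $T$ is good for all of them, the $X^i_T$ are at mutual distances at least $\frac34\chi\sqrt\eps\,e^T$, and the parts of their examined sets in $\{h\le T\}$ lie in $\{|x|\le e^T\}$. This event depends only on $N\cap\{0<h\le T,\ |x|\le e^T\}$.

\begin{lemma}\label{Lem:cross}
There is $c>0$ such that, for arbitrarily large grid times $T$, every type satisfies $\P[\Cross(\zeta)]\ge ce^{-\gamma T}$.
\end{lemma}

\begin{proof}
Let $T=ns+\lceil\rho\rceil\eps$ with $n\geq 1$, and give each path its own Poisson process. With probability at least $c$, each process satisfies its gate condition and each path has a renewal at time $\eps$. Then apply Lemma \ref{Lem:stage} $n$ times, rescaling by $e^{-s}$ each time. Finally, require each walk to make blocks with $\tau=1$ until time $T$. By \eqref{E:unit}, this last step costs a factor independent of $n$.

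During $[js,js+\lceil\rho\rceil\eps]$, with $1\le j\le n$, each walk moves by $O(\rho^2\eps e^{js})$, which is much less than $\chi\sqrt\eps\,e^{js}$. So there is no collision at the junctions either, and the final distances are as required. The examined sets up to time $T$, enlarged by the $Q'_i$, are therefore disjoint. Lemma \ref{Lem:indep} transfers the bound to the DSF of $N$.
\end{proof}

\subsection{The branching process}

Let $\Link(x,\zeta,\zeta')$ be the event that the translate of $\Cross(\zeta)$ by $x\in\R^d$ occurs, and that its paths satisfy $e^{-T}X^i_T\in\zeta'_i+[0,\kappa)^d$ for all $i$. It is empty unless $|x|\le2e^T$, and it depends only on $N\cap\{0<h\le T,\ |x|\le3e^T\}$.

Translate a configuration of $\Cross(\zeta)$ so that $e^{-T}X^1_T\in[0,\kappa)^d$. Rounding the $e^{-T}X^i_T$ down to $\kappa\Z^d$ then produces a type. By translation invariance and Fubini's theorem,
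\[
\sum_{\zeta'}\int_{\R^d}\P[\Link(x,\zeta,\zeta')]\,dx=(\kappa e^T)^d\,\P[\Cross(\zeta)]\ge ce^{(d-\gamma)T}.
\]
Fix a large $T$. For every $\zeta$ there are then a type $\phi(\zeta)$ and a translate $\mathcal L(\zeta)$ of $100\Z^d$ such that
\begin{equation}\label{E:super}
\sum_{x\in\mathcal L(\zeta)}\P[\Link(x,\zeta,\phi(\zeta))]\ge2.
\end{equation}
The map $\phi$ has a cycle. So there is a periodic sequence of types $(\zeta^n)_{n\ge0}$ with $\phi(\zeta^{n+1})=\zeta^n$.

We define random subsets of $\R^d$, called generations, starting from $\{0\}$. The children of a point $x'$ of generation $n$ are the points $x'+e^{-(n+1)T}x$, with $x\in\mathcal L(\zeta^{n+1})$, such that the image of $\Link(x,\zeta^{n+1},\zeta^n)$ under $z\mapsto(x',0)+e^{-(n+1)T}z$ occurs. Children are within $2e^{-nT}$ of their parent. By induction, the points of generation $n$ are at least $100e^{-nT}$ apart. The offspring of different points, in the same or in different generations, therefore depend on disjoint regions. Offspring numbers are bounded, and have mean at least $2$ by \eqref{E:super}. Observed once per period, the process is a supercritical Galton--Watson process, and it survives with positive probability.

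Let $(x'_n)$ be an infinite line of descent. For each $n\ge1$ there is an open gate at $(x'_n,e^{-nT})$, with points $p^n_1,\dots,p^n_k$. The point $p^n_i$ is the first vertex above height $-nT$ of the path from $p^{n+1}_i$. This gives $k$ distinct bi-infinite branches, all with direction $\lim_nx'_n$. Since $K(d,\lambda)$ is deterministic, $K(d,\lambda)\ge k$. \qed

\section{Proof of the upper bound in Theorem \ref{Thm:main}}\label{S:upper}

\subsection{Parameters and reduction to three lemmas}

Let $k=\lceil\sqrt{M/\delta}\rceil$. We show that $K<k$ for small $\eps$, where $M$ is any constant greater than $4$ if $d=2$, and a large constant if $d\ge3$. The parameters are chosen in the following order.
\begin{itemize}
\item If $d=2$, fix $\gamma\in(2,M/2)$, then $\eta>0$ such that $(1-2\eta)\gamma>2$ and $(1-\eta)^3M/2>\gamma$. Take an integer $s$ large, then $a$ small.
\item If $d\ge3$, fix $\gamma=2d$, $\eta=1/10$ and $a$. Take an integer $s$ large, then $M$ large.
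\end{itemize}
In both cases $\eps$ is chosen last, and $s$ is large enough that $(1-2\eta)\gamma-(\ln2)/s>d$.

The $j$-th \emph{period} is $[js,(j+1)s]$. A path is \emph{confined at time $t$} if $|Z_t-(0,e^t)|\le e^{\eta s}\sqrt\eps\,e^t$. It is \emph{confined in period $j$} if this holds for all $t\in[js,js+1]$.

Let $\mathcal P=\{z\in N:h(z)\le0,\ |z-o|\le1/2\}$. Let $\Calm$ be the event that:
\begin{itemize}
\item for every path from $\mathcal P$, all blocks starting before time $s-1$ have size at most $\rho$;
\item any two paths from $\mathcal P$ have a joint stop in each subinterval of $[0,s-1]$ of length $10\rho\eps$.
\end{itemize}
This event depends only on $N\cap\{-1\le h\le s\}$. Period $j$ is \emph{calm} if the image of $\Calm$ under the dilation by $e^{js}$ occurs.

\begin{lemma}\label{Lem:calm}
The complement of $\Calm$ is negligible.
\end{lemma}

\begin{lemma}\label{Lem:confined}
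Let $n$ be a large multiple of $s$, and let $z\in B(o,\sqrt n)$ with $h(z)\le0$. With probability at least $1-e^{-(d+1)n}$, the path from $z$ is confined in all but at most $\eta^2n/s$ of the first $n/s$ periods.
\end{lemma}

\begin{lemma}\label{Lem:period}
Consider the paths from $k$ points of $N\cap\{h\le0\}$, chosen in an $\F_0$-measurable way. Let $F$ be the event that $\Calm$ occurs, that at least $(1-\eta)k$ of these paths are confined in period $0$, and that the $k$ tips at time $s$ are distinct. Then $\P[F\mid\F_0]\le e^{-\gamma s}$.
\end{lemma}

Let us first deduce the upper bound. Periods with indices of the same parity are calm independently. By Lemma \ref{Lem:calm}, more than $\eta n/s$ of the first $n/s$ periods fail to be calm with probability at most $e^{-(d+1)n}$, if $\eps$ is small. By the Mecke formula, the conclusion of Lemma \ref{Lem:confined} holds for all $z\in\mathcal P_n$, outside an event of probability $e^{-(d+1)n+o(n)}$.

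Outside these events, take $k$ paths from $\mathcal P_n$ with distinct tips at time $n$. There are at most $\eta n/s$ periods in which more than $\eta k$ of them are not confined. So the dilated event $F$ occurs in at least $(1-2\eta)n/s$ periods. Each of these events is decided by the end of its period. Summing over the $k$-tuples and over the sets of periods, we obtain
\[
q_k(n)\le e^{o(n)}\big(e^{-(d+1)n}+2^{n/s}e^{-(1-2\eta)\gamma n}\big)=o(e^{-dn}).
\]
Corollary \ref{Cor:criterion} gives $K(d,\lambda)<k$. It remains to prove the three lemmas.

\subsection{Proof of Lemma \ref{Lem:calm}}

Use the Mecke formula, Lemma \ref{Lem:moments}, and Proposition \ref{Prop:good} after each renewal. Outside a negligible event, every path from $\mathcal P$ satisfies the first condition, and at most $\rho+1$ of the $\lceil10\rho\rceil$ grid times following any of its renewals before time $s-1$ are not good. Each interval in the second condition then contains, among its first $9\rho$ grid times, at least $4\rho$ times that are good for both paths. By repeated trials, the chance that this happens with no joint stop in the interval is at most $e^{-c\rho}$, given $\F_0$. A union bound over pairs and intervals concludes. \qed

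\subsection{Proof of Lemma \ref{Lem:confined}}

For an integer $i$, let $l_i$ be the index of the first block starting at height at least $i$. Put
\[
Y_i=\frac{1}{\sqrt\eps\,e^i}\max_{l:\ i\le t_l<i+1}\big(|x_l-x_{l_i}|+S_l\eps e^{t_l}\big),
\]
with $Y_i=0$ if there is no such $l$. Fix $p\ge2$. By \eqref{E:burk} and Lemma \ref{Lem:moments}, the $p$-th moment of $Y_i$, given the blocks starting below $i$, is at most $C_p$. Here the maximum of the $S_l^p$ is bounded by their sum, which has at most $\eps^{-1}+2$ terms.

We have $|Z_t-(x(z),e^t)|\le2\sqrt\eps\sum_{i\le t}Y_ie^i$. For large $n$ and $t\ge2\sqrt n$, we also have $|x(z)|\le\sqrt\eps\,e^t$. Suppose that $js\ge2\sqrt n$ and that the path is not confined in period $j$. Then, for some $i\le js+1$,
\[
Y_i>c\,e^{\eta s}e^{(js+1-i)/2}.
\]
Attach this event to the interval $I=[i,(j+1)s]$, which has $s+(js+1-i)$ elements. Let $M'=100d/\eta^2$ and $p=2M'/\eta$. If $s$ is large, the conditional probability of the event is at most $e^{-M'\#I}$. Disjoint intervals have distinct left ends, so Lemma \ref{Lem:cover} applies.

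If more than $\eta^2n/s$ periods are not confined, the intervals cover at least $\eta^2n/2$ integers. This has probability at most $3^{2n}e^{-M'\eta^2n/4}\le e^{-(d+1)n}$. \qed

\subsection{Proof of Lemma \ref{Lem:period}}

Keep only the paths that are confined at time $0$. We may assume that there are at least $(1-\eta)k$ of them. Their tips at time $0$ lie in $\mathcal P$, and we regard the paths as started there. An \emph{encounter} is a grid time $t\in[0,s-2]$ at which $|X^i_t-X^j_t|\le2r\eps$ for some $i\ne j$. Let $\mathcal N$ be the largest number of encounters at mutual distances at least $2\sqrt\eps$. Constants $c_s,C_s$ below may depend on $s$, but not on $M$.

\paragraph{Step 1:} every encounter is a chance to merge.

Select spaced encounters greedily. At each of them, choose a close pair and wait for its next joint stop. Say that the trial \emph{fails} if this stop occurs within time $10\rho\eps$, is a joint renewal at horizontal distance at most $3r\eps$, and the pair is still not merged a time $\sqrt\eps$ later. The outcome is known before the next trial. By Proposition \ref{Prop:pair} and dilation, failure has conditional probability at most $1-p_0$.

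On $\Calm$, tips move by at most $C_s\rho^2\eps=o(r\eps)$ during a time $10\rho\eps$. So all trials fail on $F$, and
\begin{equation}\label{E:trials}
\P[F,\ \mathcal N\ge n_0\mid\F_0]\le(1-p_0)^{n_0}\qquad\text{for every integer }n_0\ge1.
\end{equation}

\paragraph{Step 2:} comparison with independent walks.

Let $\sigma\in[0,1]$ be a grid time which is not an encounter, and take an $\F_\sigma$-measurable subset of the paths. At each grid time of $[\sigma,s-2]$, \emph{remove} every remaining path whose tip is within horizontal distance $r\eps$ of the tip of another remaining path. Removal times are encounters. Let $\Init$ be the event that no path is removed by time $\sigma+\rho\eps$, and that each has a renewal in $[\sigma,\sigma+\rho\eps]$, before which its tip moves by at most $10\rho\eps$. We have $\Calm\subset\Init$.

On $\Calm$, the sets examined up to removal are disjoint above height $\sigma$. Indeed, a common point with height in $(t,t+\eps]$ would force the two tips at the grid time $t$ to be within $C_s\rho\eps$. This is impossible for $t=\sigma$. For $t>\sigma$, the two paths would already have been removed by time $t-\eps$.

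Let $\P^*$ be the law under which each path uses its own Poisson process above height $\sigma$. Apply Lemma \ref{Lem:indep} for each possible vector of removal times, and sum. For every event $\mathcal A$ determined by the tips up to removal, we get
\begin{equation}\label{E:compare}
\P[\Calm\cap\mathcal A\mid\F_\sigma]\le\P^*[\Init\cap\mathcal A\mid\F_\sigma].
\end{equation}
Under $\P^*$, after their first renewals, the paths are independent walks as in Lemma \ref{Lem:walk}. On $\Init$ and for typical $\mathcal G$, we have $|X_t-\bar X_t|\le r\eps/10$ throughout.

\paragraph{Step 3:} estimates for the independent walks.

Suppose that the selected paths are confined at time $\sigma$. Let $q=\delta r^{d-2}$ and $\Delta^{ij}=\bar X^i-\bar X^j$. Define
\begin{align*}
O_{ij}&=\{|\Delta^{ij}_t|\le r\eps/2\text{ for some }t\in[3,s-2]\},\\
O^+_{ij}&=\{|\Delta^{ij}_t|\le2r\eps\text{ for some }t\in[2,s-2]\},\\
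O^-_{ij}&=\{|\Delta^{ij}_t|\le2r\eps\text{ for some }t\in[\sigma,2]\}.
\end{align*}
Average the hitting bound of Lemma \ref{Lem:walk}(ii), with $b=2r\eps$, over the increment of one walk during the preceding unit of time. By Lemma \ref{Lem:walk}(i), the result is at most $C_sq$, whatever the position of the other walk. Therefore, for distinct $i,j,l$,
\begin{equation}\label{E:upperhit}
\bar\P[O^+_{ij}]\le C_sq,\qquad\bar\P[O_{ij}\mid\text{walks up to time }2]\le C_sq,\qquad\bar\P[O^+_{ij}\cap O^+_{il}]\le C_sq^2.
\end{equation}
For the last bound, suppose that the pair $ij$ is the first to come close, at time $t\ge2$. The pair $(t,\bar X^i_t)$ is independent of the walk $l$, so the averaged bound applies to $il$ from time $t$ on. The other order is symmetric.

We also need a lower bound. Write $\|x\|=\max(|x|,r\eps/4)$. Let $G(x)=\ln(\Lambda/\|x\|)$ if $d=2$, and $G(x)=(r\eps/\|x\|)^{d-2}$ if $d\ge3$. The martingale of Lemma \ref{Lem:walk}(ii), started at time $3$ with $b=r\eps/2$, gives
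\[
\bar\E\,G(\Delta^{ij}_3)\le\bar\P[O_{ij}]\,\max G+\bar\E\,G_+(\Delta^{ij}_{s-2}).
\]
We have $\bar\E|\Delta^{ij}_3|\le Ce^{\eta s}\sqrt\eps$. By Jensen's inequality, the left side is at least $(1-\eta)s-C$ if $d=2$, and at least $cq\,e^{-(d-2)\eta s}$ if $d\ge3$. By Lemma \ref{Lem:walk}(i), the last term is at most $C$ if $d=2$, and at most $Cq\,e^{-(d-2)s}$ if $d\ge3$. Finally, for small $\eps$, $\max G\le1/\delta$ if $d=2$, while $\max G=4^{d-2}$ if $d\ge3$. For large $s$ we conclude that
\begin{equation}\label{E:lowerhit}
\bar\P[O_{ij}]\ge\delta\big((1-\eta)s-C\big)\quad(d=2),\qquad\qquad\bar\P[O_{ij}]\ge c_sq\quad(d\ge3).
\end{equation}

\paragraph{Step 4:} conclusion for $d=2$.

If $\mathcal N=0$, then Step 2 applies with $\sigma=0$, and no path is ever removed. For the independent walks, this means that no $O_{ij}$ occurs. Since $k^3q^2\to0$, the Chen--Stein bound and \eqref{E:compare}--\eqref{E:lowerhit} give
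\[
\P[F,\ \mathcal N=0\mid\F_0]\le\exp\Big(-\frac M2(1-\eta)^2\big((1-\eta)s-C\big)\Big)+o(1).
\]
This is at most $e^{-\gamma s}/2$ for large $s$ and small $\eps$. By \eqref{E:trials}, $\P[F,\ \mathcal N\ge1\mid\F_0]\le6a$. It suffices to take $6a\le e^{-\gamma s}/2$.

\paragraph{Step 5:} for $d\ge3$, the paths spread out.

Choose $n_0=\lceil C_sr^{d-2}\rceil$ so that the bound in \eqref{E:trials} is at most $e^{-\gamma s}/2$. It remains to prove that $\P[F,\ \mathcal N<n_0\mid\F_0]=o(1)$. We will use
\begin{equation}\label{E:orders}
k\ge\eps^{-1/4},\qquad k^2q\sim Mr^{d-2},\qquad r^{2d^2}\le\eps^{-1/50}.
\end{equation}
The paths may start in a cluster, so we first look for a time at which the energy
\[
\mathcal E_t=\sum_{i<j}\min\Big(1,\big(r\eps/|X^i_t-X^j_t|\big)^{d-2}\Big)
\]
is small. Place in $[0,1]$ a number of order $r^d$ of disjoint intervals with grid endpoints and length $l$ of order $r^{-d}$. If $\mathcal N<n_0$, the encounters are covered by $n_0$ intervals of length $2\sqrt\eps$. So one of our intervals contains no encounter.

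For each interval, apply \eqref{E:compare} from its left end. For independent walks, Lemma \ref{Lem:walk}(i) bounds the mean energy at its right end by $Ck^2q\,l^{-(d-2)/2}$. By Markov's inequality and a union bound, the probability that $\Calm$ occurs and that some interval without encounter ends with energy above $\sqrt k$ is $O(r^{2d^2}/\sqrt k)=o(1)$.

We may therefore assume that there is a first grid time $\sigma\in[0,1]$ which is not an encounter and satisfies $\mathcal E_\sigma\le\sqrt k$. This is a stopping time.

\paragraph{Step 6:} conclusion for $d\ge3$.

Apply Steps 2 and 3 at this time $\sigma$, to the paths that are then confined. On $F$ there are at least $(1-\eta)k$ of them. We claim that, with $\bar\P$-probability $1-o(1)$:
\begin{itemize}
\item[(a)] at least $c_sMr^{d-2}$ of the events $O_{ij}$ occur;
\item[(b)] no two distinct pairs with a common index both satisfy $O^+$;
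\item[(c)] no pair satisfying $O^-$ equals, or shares an index with, a pair satisfying $O$;
\item[(d)] no two disjoint pairs are within $2r\eps$ at times of $[2,s-2]$ less than $2\sqrt\eps$ apart.
\end{itemize}
By \eqref{E:upperhit} and \eqref{E:orders}, (b) fails with probability $O(k^3q^2)=o(1)$. The number of events in (a) has mean at least $c_sMr^{d-2}$ by \eqref{E:lowerhit}, and its variance is at most its mean plus $O(k^3q^2)$. Chebyshev's inequality gives (a).

Lemma \ref{Lem:walk}(ii) gives $\sum_{i<j}\bar\P[O^-_{ij}]\le C\mathcal E_\sigma\le C\sqrt k$. By the middle bound in \eqref{E:upperhit}, (c) fails with probability $O(k^{3/2}q)=o(1)$.

For (d), cover $[2,s-2]$ by $O(\eps^{-1/2})$ windows of length $4\sqrt\eps$, consecutive ones overlapping by half. By Lemma \ref{Lem:walk}(i), a given pair is within $2r\eps$ in a given window with probability $O(\eps^{-1/2}(r\sqrt\eps)^d)=O(r^d\delta\sqrt\eps)$. Disjoint pairs are independent. So (d) fails with probability
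\[
O\big(\eps^{-1/2}(k^2r^d\delta\sqrt\eps)^2\big)=O(r^{2d}\sqrt\eps)=o(1).
\]

Under (b) and (c), the two paths of each pair satisfying $O$ are removed together, at a time of $[2,s-2]$. Under (d), these times are at mutual distances at least $2\sqrt\eps$. Under (a), there are at least $n_0$ of them, provided that $M$ is large in terms of $s$. Since removal times are encounters, \eqref{E:compare} gives $\P[F,\ \mathcal N<n_0\mid\F_0]=o(1)$. This proves Lemma \ref{Lem:period}, and with it Theorem \ref{Thm:main}. \qed

\bigbreak

Two questions are left open. For $d\ge3$, we expect $\lambda^{-(d-2)/(4d+4)}K(d,\lambda)$ to converge, to a limit determined by the diffusion constant and the coalescence probabilities of the Euclidean DSF. We also do not know for which $d\ge2$, if any, the value $d+1$ is attained at low intensity.

\begin{thebibliography}{99}
\bibitem{AS} N. Alon and J. Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.
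\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17 (1989).
\bibitem{BB} F. Baccelli and C. Bordenave. The radial spanning tree of a Poisson point process. \emph{Ann. Appl. Probab.} 17 (2007).
\bibitem{BM} R. Basu and M. Mj. Geodesic trees and exceptional directions in FPP on hyperbolic groups. arXiv:2412.03067.
\bibitem{BM2} R. Basu and M. Mj. Random trees in hyperbolic FPP. arXiv:2607.25567.
\bibitem{C} D. Coupier. Multiple geodesics with the same direction. \emph{Electron. Commun. Probab.} 16 (2011).
\bibitem{CFT} D. Coupier, L. Flammant and V. C. Tran. Thick trace at infinity for the hyperbolic radial spanning tree. arXiv:2301.02717.
\bibitem{CSST} D. Coupier, K. Saha, A. Sarkar and V. C. Tran. The 2d-directed spanning forest converges to the Brownian web. \emph{Ann. Probab.} 49 (2021).
\bibitem{CT} D. Coupier and V. C. Tran. The 2d-directed spanning forest is almost surely a tree. \emph{Random Structures Algorithms} 42 (2013).
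\bibitem{F} L. Flammant. The directed spanning forest in the hyperbolic space. \emph{Ann. Appl. Probab.} 34 (2024). Section numbers refer to arXiv:1909.13731.
\bibitem{GS} T. Garcia-Sanchez. The directed spanning forest: coalescence versus dimension. arXiv:2507.13289.
\bibitem{HN} C. D. Howard and C. M. Newman. Geodesics and spanning trees for Euclidean first-passage percolation. \emph{Ann. Probab.} 29 (2001).
\bibitem{HW} W. Hurewicz and H. Wallman. \emph{Dimension Theory}. Princeton University Press, 1941.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{TV} T. Tao and V. Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.
\end{thebibliography}

\end{document}
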